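\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newtheorem{nota}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lim}{\ell^\infty_{\rightarrow}}
\newcommand{\Gc}{G_{\mathrm{ctr}}(\cH,B)}
\newcommand{\gc}{\mathfrak{g}_{\mathrm{ctr}}(\cH,B)}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}

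\title{An elementary construction of the Lie group of controlled characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmen and Schmeding proved that, for compatible growth bounds, the controlled characters of a combinatorial Hopf algebra form an analytic Lie group modelled on an (LB)-space. We give a short proof of this theorem in its full generality, working directly from the definitions of the inductive limit topology and of analytic maps. The point is that the topology of the model space is given by supremum norms with supermultiplicative weights. In these norms the group operations can be differentiated by multiplying out brackets.

The same estimate yields their regularity theorem under a weaker hypothesis, which requires neither a right-handed Hopf algebra nor a convex growth family.
\end{abstract}

\tableofcontents

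\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Many groups of formal series, such as the Butcher group and the group of formal diffeomorphisms tangent to the identity, are character groups of graded connected Hopf algebras. They are Lie groups for the topology of pointwise convergence \cite{BDS}. Convergent series are singled out by growth bounds on the coefficients, and they call for a finer topology. Following the construction of the tame Butcher group by Bogfjellmo and Schmeding \cite{BS}, a general Lie theory for such subgroups was developed by Dahmen and Schmeding \cite{DS}.

Their setting is as follows; full definitions are in Sections \ref{sec:norms} and \ref{sec:group}. Let $\cH$ be a graded connected Hopf algebra over $\K\in\{\R,\C\}$ which is a commutative or noncommutative polynomial algebra on a set $\Sigma$. Let $B$ be a commutative unital Banach algebra over $\K$ and $(\omega_k)_{k\in\N}$ a growth family, for instance $\omega_k(n)=k^n$. The set of \emph{controlled characters} is
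\[
 \Gc=\{\chi\colon\cH\to B\text{ character}\mid \exists k\ \forall\tau\in\Sigma:\ \norm{\chi(\tau)}\le\omega_k(|\tau|)\}.
\]
The Hopf algebra and the growth family form a \emph{control pair} if coproduct and antipode are continuous for the $\ell^1$-norms with weights $\omega_k$. Our purpose is a simpler proof of the main theorem of \cite{DS}.\medskip

\textbf{Theorem A} (Dahmen--Schmeding) \emph{For every control pair $((\cH,\Sigma),(\omega_k)_k)$ and every commutative Banach algebra $B$, convolution makes $\Gc$ a $\K$-analytic Lie group. Restriction to $\Sigma$ is a global chart onto the (LB)-space $\Lim(\Sigma,B)$.}\medskip

The difficulty is that a nonlinear map on an (LB)-space may be continuous on each Banach step without being continuous. This cannot happen on Silva spaces, a fact exploited in \cite{BS,GPS}. That argument covers Theorem A only when $B$ is finite-dimensional and $\Sigma$ is finite in each degree.

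The only general proof we know of is the original one. It first shows that the extension of functions on $\Sigma$ to characters is holomorphic on balls in the Banach steps, using Grosse-Erdmann's weak criterion for holomorphy \cite{GE}. It passes to the limit by Dahmen's theorem on analytic maps between (LB)-spaces \cite{Da}. A theorem on products of inductive limits then exhibits $\Gc$ as a submanifold of a convolution algebra, whose product is continuous by a second application of \cite{Da}.

We need neither these theorems nor the surrounding algebra. They are replaced by one observation:
\[
 \text{if }0<\delta_k\le1,\text{ then }v=\sup_k\delta_k\omega_k\text{ satisfies }v(m)v(n)\le v(m+n).
\]
The supremum norms with such weights $v$ define the topology of the limit. The obvious estimate for a product of coordinates is therefore available on the limit itself. It shows that every map with homogeneous polynomial components and moderately growing coefficients is analytic (Proposition \ref{prop:main}). Multiplication and inversion are such maps. The whole proof consists of Lemmas \ref{lem:norms} and \ref{lem:super}, Proposition \ref{prop:main} and Theorem \ref{thm:A}. Apart from definitions, it uses only the algebraic fact that all characters form a group.

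The Lie algebra can be read off in the chart. As in \cite{DS}, it consists of the controlled infinitesimal characters with the commutator bracket (Proposition \ref{prop:lie}).

Proposition \ref{prop:main} also applies to iterated integrals, and this gives regularity. Let $M$ be the monomial basis of $\cH$ and write $\Delta\tau=\sum_{\mu,\nu\in M}c^\tau_{\mu,\nu}\,\mu\otimes\nu$. Consider the condition that there are $a>0$ and $0<\rho\le1$ with
\begin{equation}\label{L}\tag{L}
 \sum_{\mu\in M,\ \beta\in\Sigma}|c^\tau_{\mu,\beta}|\,\rho^{|\beta|}\le a|\tau|\qquad\text{for all }\tau\in\Sigma.
\end{equation}

\textbf{Theorem B} \emph{If a control pair satisfies \eqref{L}, then $\Gc$ is $C^0$-regular and its evolution map is $\K$-analytic.}\medskip

The right-hand linearly bounded (RLB) Hopf algebras satisfy \eqref{L}, so this contains \cite[Theorem B]{DS}. The Fa\`a di Bruno algebra, which is not (RLB), satisfies it too. The convexity of the growth family, used in \cite{DS} for completeness and regularity, plays no role here. We do not decide whether every control pair gives a regular group, a problem posed in \cite{DS}.

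\paragraph{Earlier work}
The global chart, observation \eqref{eq:small} and the expansion of a product at $f+h$ all occur in \cite{DS}, where the expansion is used on a single Banach step. Describing a weighted inductive limit by weighted supremum norms is the method of projective description of Bierstedt, Meise and Summers \cite{BMS1,BMS2}. Lemmas \ref{lem:norms} and \ref{lem:bounded} are easy instances of it, which we prove in full. Teyssier \cite{Te} uses related weighted norms to study analytic maps on spaces of convergent power series. Lemma \ref{lem:super} is in the spirit of the local $m$-convexity of inductive limits of Banach algebras \cite{AN}. Its device of keeping only the small constant with the largest index also appears in the proof of \cite[Theorem A]{Da}. The series in Section \ref{sec:reg} is the classical Dyson--Chen series; see \cite{GN} for its use in proofs of regularity.

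\section{Foundations: Norms on spaces of controlled functions}\label{sec:norms}

\begin{nota}
Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{graded set} is a set $J$, of any cardinality, with a degree map $|\cdot|\colon J\to\N$. Thus all degrees are positive. A \emph{weight} is a function $w\colon\N\to\left]0,\infty\right[$, and $u\lesssim w$ means that $u\le Cw$ for some constant $C$. For a function $f$ from $J$ to a Banach space $X$ put
\[
 \norm{f}_w=\sup_{\tau\in J}\frac{\norm{f(\tau)}}{w(|\tau|)}\in[0,\infty].
\]
\end{nota}

\begin{defn}[{\cite[Section 1]{DS}}]
A \emph{growth family} is a sequence of functions $\omega_k\colon\N_0\to\N$ such that
\begin{itemize}
 \item[(W1)] $\omega_k(0)=1$ and $\omega_k\le\omega_{k+1}$,
 \item[(W2)] $\omega_k(m)\,\omega_k(n)\le\omega_k(m+n)$ for all $m,n$,
 \item[(W3)] for each $k$ there is $l\ge k$ with $2^n\omega_k(n)\le\omega_l(n)$ for all $n$.
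\end{itemize}
We fix one for the rest of the paper. A function $f\colon J\to X$ is \emph{controlled} if $\norm{f}_{\omega_k}<\infty$ for some $k$. The space $\Lim(J,X)$ of these functions is the locally convex inductive limit of the Banach spaces $\{f\mid\norm{f}_{\omega_k}<\infty\}$. In other words, a seminorm $q$ on it is continuous if and only if there are constants $C_k>0$ with $q\le C_k\norm{\cdot}_{\omega_k}$ for all $k$.
\end{defn}

Since degrees are positive, $\norm{f}_{\omega_l}\le\frac12\norm{f}_{\omega_k}$ for $k,l$ as in (W3). With (W1) this gives
\begin{equation}\label{eq:small}
 \lim_{k\to\infty}\norm{f}_{\omega_k}=0\qquad\text{for every controlled }f.
\end{equation}

\begin{defn}
A weight $w$ is a \emph{majorant} if $\omega_k\lesssim w$ for all $k$. A weight $\kappa$ is \emph{moderate} if for each $k$ there is $l$ with $\kappa\omega_k\lesssim\omega_l$.
\end{defn}

Products of moderate weights are moderate. Hence, by (W3), $n\mapsto R^n$ is moderate for every $R>0$. If $w$ is a majorant and $\kappa$ is moderate, then $w/\kappa$ is a majorant, because $\kappa\omega_k\lesssim\omega_l\lesssim w$.

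\begin{lem}\label{lem:norms}
The norms $\norm{\cdot}_w$, with $w$ a majorant, define the topology of $\Lim(J,X)$.
\end{lem}

\begin{proof}
These norms are finite and continuous, since $\omega_k\le Cw$ implies $\norm{\cdot}_w\le C\norm{\cdot}_{\omega_k}$. Conversely, let $q$ be a seminorm with $q\le C_k\norm{\cdot}_{\omega_k}$ for all $k$, and put
\[
 w(n)=2^{-n}\max_{k\le n}\frac{\omega_k(n)}{C_k}.
\]
The maximum is a majorant, hence so is $w$. For controlled $f$, let $f_n$ agree with $f$ in degree $n$ and vanish elsewhere. An index $k$ attaining the maximum gives
\[
 q(f_n)\le C_k\frac{w(n)}{\omega_k(n)}\norm{f}_w=2^{-n}\norm{f}_w.
\]
If $\norm{f}_{\omega_j}<\infty$, then (W3) provides $l$ with $\norm{f_n}_{\omega_l}\le2^{-n}\norm{f}_{\omega_j}$ for all $n$. So $\sum_nf_n$ converges to $f$ in a Banach step, and $q(f)\le\sum_nq(f_n)\le\norm{f}_w$.
\end{proof}

In particular, $\Lim(J,X)$ is Hausdorff and its point evaluations are continuous. The norms also show that
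\begin{equation}\label{eq:prod}
 \Lim(J\sqcup J',X)=\Lim(J,X)\times\Lim(J',X),\qquad \Lim(J,X_\C)=\Lim(J,X)_\C
\end{equation}
as locally convex spaces, where $X$ is real in the second identity.

\begin{lem}\label{lem:super}
Let $w$ be a majorant and $f\in\Lim(J,X)$. There is a majorant $v\lesssim w$ with $\norm{f}_v\le1$ and $v(m)v(n)\le v(m+n)$ for all $m,n$.
\end{lem}

\begin{proof}
By \eqref{eq:small} there is $k$ with $\norm{f}_{\omega_k}\le1$. Choose $C$ with $\omega_k\le Cw$, and then $\delta_j\in\left]0,1\right]$ with $\delta_j\omega_j\le Cw$ for all $j$, taking $\delta_k=1$. The weight $v=\sup_j\delta_j\omega_j$ is a majorant and $\omega_k\le v\le Cw$. For any $i,j$ and $l=\max(i,j)$, conditions (W1) and (W2) give
\[
 \delta_i\omega_i(m)\cdot\delta_j\omega_j(n)\le\delta_l\,\omega_l(m)\,\omega_l(n)\le\delta_l\,\omega_l(m+n)\le v(m+n).
\]
Take the supremum over $i$ and $j$.
\end{proof}

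\section{Analytic maps between spaces of controlled functions}

Let $I,J$ be graded sets and $X,Y$ Banach spaces over $\K$. The notion of analyticity is that of \cite{DS}; it is recalled in Appendix \ref{app}.

\begin{defn}
A \emph{term of degree $n$} is a map
\[
 X^J\to Y,\qquad f\mapsto b\bigl(f(\sigma_1),\dots,f(\sigma_m)\bigr),
\]
where $\sigma_1,\dots,\sigma_m\in J$ have total degree $n$ and $b\colon X^m\to Y$ is $m$-linear of norm at most $1$. Note that $m\le n$.

A map $P\colon X^J\to Y^I$ is \emph{admissible} if there is a moderate weight $\kappa$ such that each component $f\mapsto P(f)(\tau)$ is a finite linear combination $\sum_i\lambda_ip_i$ of terms $p_i$ of degree $|\tau|$ with $\sum_i|\lambda_i|\le\kappa(|\tau|)$.
\end{defn}

For Theorem A we only need $X=Y=B$, with $b$ the product of $m$ elements.

\begin{prop}\label{prop:main}
Every admissible map restricts to a $\K$-analytic map $P\colon\Lim(J,X)\to\Lim(I,Y)$.
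\end{prop}

\begin{proof}
Let $f$ be controlled and choose $k$ with $\norm{f}_{\omega_k}\le1$. By (W2) we have $\norm{P(f)(\tau)}\le\kappa(|\tau|)\,\omega_k(|\tau|)$, so $P(f)$ is controlled.\smallskip

\textbf{Step 1: Continuity and the first derivative.}
Let $w$ be a majorant. Lemma \ref{lem:super}, applied to the majorant $w(n)/(2^n\kappa(n))$, gives a supermultiplicative majorant $v$ and a constant $C$ with
\[
 \norm{f}_v\le1,\qquad 2^n\kappa(n)v(n)\le Cw(n)\quad\text{for all }n.
\]
Let $h$ be controlled with $\norm{h}_v\le1$. Evaluate a term of degree $n$ at $f+h$ and multiply out. There are $2^m\le2^n$ summands. One in which $h$ occurs $j$ times has norm at most
\[
 \norm{h}_v^j\;v(|\sigma_1|)\cdots v(|\sigma_m|)\le\norm{h}_v^j\;v(n).
\]
In the resulting expansion of $P(f+h)$, the summands with $j=0$ make up $P(f)$. Write $P'(f,h)$ for the contribution of those with $j=1$; it is linear in $h$. Summing over $j\ge1$, respectively $j\ge2$, we get
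\begin{align*}
 \norm{P(f+h)-P(f)}_w&\le C\norm{h}_v,\\
 \norm{P(f+h)-P(f)-P'(f,h)}_w&\le C\norm{h}_v^2.
\end{align*}
By Lemma \ref{lem:norms}, the first inequality shows that $P$ is continuous. The map $P'\colon X^{J\sqcup J}\to Y^I$ is admissible with the weight $2^n\kappa(n)$, so $P'(f,h)$ is controlled. For an arbitrary controlled $h$, apply the second inequality to $zh$, divide by $|z|$ and let $z\to0$ in $\K$. This shows that $dP(f,h)$ exists and equals $P'(f,h)$.\smallskip

\textbf{Step 2: Higher derivatives.}
Suppose that $d^rP$ exists and is admissible on the disjoint union of $r+1$ copies of $J$. By Step 1, the next derivative exists and equals
\[
 d^{r+1}P(f,h_1,\dots,h_{r+1})=(d^rP)'\bigl((f,h_1,\dots,h_r),(h_{r+1},0,\dots,0)\bigr).
\]
Inserting zeros only deletes terms, so $d^{r+1}P$ is admissible. Thus all $d^rP$ exist, and they are continuous by Step 1 and \eqref{eq:prod}. For $\K=\C$ this is the definition of analyticity.\smallskip

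\textbf{Step 3: Real scalars.}
If $\K=\R$, replace each $b$ by its complex multilinear extension, which again has norm at most $1$ (Remark \ref{rem:compl}). This gives an admissible map over $\C$. By Step 2 and \eqref{eq:prod} it is a complex analytic extension of $P$.
\end{proof}

\section{The Lie group of controlled characters}\label{sec:group}

\begin{defn}[{\cite[Section 3]{DS}}]
A \emph{combinatorial Hopf algebra} $(\cH,\Sigma)$ is a graded connected Hopf algebra which as an algebra is $\K[\Sigma]$ or $\K\langle\Sigma\rangle$, for a set $\Sigma$ of homogeneous elements of positive degree. We write $\Delta$, $\ve$, $S$ for its coproduct, counit and antipode, and $M$ for the set of monomials, including $1$.

Tensor powers of $\cH$ carry the product bases, graded by total degree. For $x=\sum_\mu x_\mu\mu$ in one of these bases put
\[
 \norm{x}_{\ell^1}=\sum_\mu|x_\mu|,\qquad\norm{x}_{\ell^1_k}=\sum_\mu|x_\mu|\,\omega_k(|\mu|).
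\]
We have a \emph{control pair} if $\Delta$ and $S$ are continuous for the topologies defined by the norms $\norm{\cdot}_{\ell^1_k}$. That is, for each $k$ there are $l\ge k$ and $C\ge1$ with
\begin{equation}\label{eq:control}
 \norm{\Delta x}_{\ell^1_k}\le C\norm{x}_{\ell^1_l},\qquad\norm{Sx}_{\ell^1_k}\le C\norm{x}_{\ell^1_l}\qquad(x\in\cH).
\end{equation}
\end{defn}

From now on we fix a control pair and a commutative unital Banach algebra $B$ with submultiplicative norm, and we put $E=\Lim(\Sigma,B)$.

A \emph{character} is a unital algebra homomorphism $\cH\to B$. The characters form a group under the convolution $\varphi\star\psi=m_B\circ(\varphi\otimes\psi)\circ\Delta$, where $m_B$ is the product of $B$. The inverse of $\varphi$ is $\varphi\circ S$ (see \cite{Ma}). Each $f\colon\Sigma\to B$ extends to a unique character $\chi_f$, and $\chi_0=\ve(\cdot)1_B$ is the identity element. By \eqref{eq:small}, the map $f\mapsto\chi_f$ is a bijection from $E$ onto $\Gc$.

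\begin{thm}[Theorem A]\label{thm:A}
The controlled characters form a group. With the global chart $\Gc\to E$, $\chi\mapsto\chi|_\Sigma$, it is a $\K$-analytic Lie group.
\end{thm}

\begin{proof}
Let $\kappa(n)$ be the supremum of $1$ and of the numbers $\norm{\Delta\tau}_{\ell^1}$, $\norm{S\tau}_{\ell^1}$ for $\tau\in\Sigma$ of degree $n$. As $\Delta$ and $S$ preserve degrees, \eqref{eq:control} with $x=\tau$ gives $\kappa\omega_k\le C\omega_l$. Hence $\kappa$ is finite and moderate.

Write $\Delta\tau=\sum c^\tau_{\mu,\nu}\,\mu\otimes\nu$ and $S\tau=\sum s^\tau_\mu\,\mu$. The restrictions of $\chi_f\star\chi_g$ and $\chi_f\circ S$ to $\Sigma$ are
\[
 \mult(f,g)(\tau)=\sum_{\mu,\nu\in M}c^\tau_{\mu,\nu}\,\chi_f(\mu)\chi_g(\nu),\qquad
 \inv(f)(\tau)=\sum_{\mu\in M}s^\tau_\mu\,\chi_f(\mu).
\]
Each $\chi_f(\mu)\chi_g(\nu)$ in the first sum, and each $\chi_f(\mu)$ in the second, is a product of values of $f$ and $g$ at generators of total degree $|\tau|$. So $\mult\colon B^{\Sigma\sqcup\Sigma}\to B^\Sigma$ and $\inv\colon B^\Sigma\to B^\Sigma$ are admissible with the weight $\kappa$. By Proposition \ref{prop:main} and \eqref{eq:prod} they restrict to analytic maps $E\times E\to E$ and $E\to E$.
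\end{proof}

\begin{rem}
This is the Lie group of \cite{DS}, since it has the same global chart. Its description there as a submanifold is also easy to recover. Let $N$ be the set of monomials with at least two factors. The space of controlled functions on $M=\{1\}\sqcup\Sigma\sqcup N$ is $B\times E\times\Lim(N,B)$. The map $f\mapsto\chi_f|_N$ is admissible with $\kappa=1$. Hence a character is controlled on $\Sigma$ if and only if it is controlled on $M$, and
\[
 (x,f,g)\mapsto(x-1_B,\ f,\ g-\chi_f|_N)
\]
is an analytic diffeomorphism taking $\Gc$ onto $\{0\}\times E\times\{0\}$. So $\Gc$ is a closed split analytic submanifold.
\end{rem}

Let $V$ be the span of $\Sigma$, and let $\pi\colon\cH\to V$ be the projection which kills all monomials outside $\Sigma$. Checking on monomials gives
\begin{equation}\label{eq:pi}
 \pi(xy)=\pi(x)\ve(y)+\ve(x)\pi(y).
\end{equation}
An \emph{infinitesimal character} is a linear map $\cH\to B$ satisfying the same identity. These maps are exactly the $\hat f=f\circ\pi$, with $f\colon\Sigma\to B$ extended linearly to $V$. They are closed under the commutator of $\star$ (see \cite{Ma}). We identify $E$ with the space $\gc=\{\hat f\mid f\in E\}$ of controlled infinitesimal characters.

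\begin{prop}\label{prop:lie}
The Lie algebra of $\Gc$ is $\gc$ with the bracket $[\varphi,\psi]=\varphi\star\psi-\psi\star\varphi$.
\end{prop}

\begin{proof}
Derivatives can be computed coordinatewise, and $\frac{\di}{\di z}\big|_{z=0}\chi_{zh}(\mu)=\hat h(\mu)$ for all $\mu\in M$. In the chart, the left invariant vector field with value $h$ at the identity is therefore
\begin{equation}\label{eq:field}
 Z_h(f)=d\mult\bigl((f,0),(0,h)\bigr)=(\chi_f\star\hat h)|_\Sigma.
\end{equation}
Differentiating again, $[g,h]=dZ_h(0,g)-dZ_g(0,h)=(\hat g\star\hat h-\hat h\star\hat g)|_\Sigma$.
\end{proof}

\section{Regularity of the Lie group of controlled characters}\label{sec:reg}

In our chart, \emph{$C^0$-regularity} means the following. For each $\eta\in C([0,1],E)$ the problem
\begin{equation}\label{eq:ode}
 \gamma'(t)=Z_{\eta(t)}(\gamma(t)),\qquad\gamma(0)=0
\end{equation}
has a $C^1$-solution $\gamma\colon[0,1]\to E$, and the \emph{evolution map} $\eta\mapsto\gamma(1)$ is smooth for the topology of uniform convergence. As in every Lie group, solutions are unique, and $C^0$-regularity implies regularity in Milnor's sense (see \cite{Ne}).

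\begin{rem}\label{rem:rlb}
In \cite{DS}, $(\cH,\Sigma)$ is called (RLB) if there are constants $a_0,a_1$ such that, for all $\tau\in\Sigma$,
\[
 \Delta\tau-\tau\otimes1-1\otimes\tau\in V\otimes\cH\qquad\text{and}\qquad\sum_{\alpha,\beta\in\Sigma}|c^\tau_{\alpha,\beta}|\le a_1|\tau|+a_0.
\]
The only further contribution to the sum in \eqref{L} then comes from $1\otimes\tau$. So \eqref{L} holds with $\rho=1$ and $a=1+|a_0|+|a_1|$.
\end{rem}

The first lemma will let us view a curve in $E$ as a controlled function with values in $C([0,1],B)$.

\begin{lem}\label{lem:bounded}
If $f\colon J\to X$ satisfies $\norm{f}_w<\infty$ for every majorant $w$, then $f$ is controlled.
\end{lem}

\begin{proof}
Put $u(n)=\sup_{|\tau|=n}\norm{f(\tau)}$, with $\sup\emptyset=0$. This is finite, because $n\mapsto\omega_n(n)$ is a majorant. If $f$ is not controlled, every $u/\omega_k$ is unbounded. We can then choose $0=n_0<n_1<\cdots$ with $u(n_k)>k\,\omega_k(n_k)$ for $k\ge1$. Put $w(n)=\omega_k(n)$ for $n_{k-1}<n\le n_k$. By (W1) this is a majorant, but $\norm{f}_w=\infty$.
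\end{proof}

Incidentally, this shows that $\Lim(J,X)$ is complete for every growth family. Indeed, a Cauchy net converges to its pointwise limit in each norm $\norm{\cdot}_w$, and the limit is controlled by the lemma.

Next we estimate iterated coproducts. Put $D=(\id\otimes\pi)\circ\Delta$, so that $D\nu=\sum_{\mu\in M,\beta\in\Sigma}c^\nu_{\mu,\beta}\,\mu\otimes\beta$ for $\nu\in M$. Since $\Delta$ is multiplicative, \eqref{eq:pi} gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
 D(xy)=D(x)\,(y\otimes1)+(x\otimes1)\,D(y).
\end{equation}
Define $T_m\colon\cH\to V^{\otimes m}$ by $T_0=\ve$ and $T_m=(T_{m-1}\otimes\id)\circ D$. These maps preserve degrees, so $T_m\nu=0$ for $m>|\nu|$.

\begin{lem}\label{lem:iter}
If \eqref{L} holds, then $\rho^n\norm{T_m\nu}_{\ell^1}\le(an)^m$ for all $m\in\N_0$ and all $\nu\in M$ of degree $n$ (with $0^0=1$).
\end{lem}

\begin{proof}
By \eqref{eq:leibniz}, the function $\nu\mapsto\sum_{\mu,\beta}|c^\nu_{\mu,\beta}|\rho^{|\beta|}$ is subadditive on products of monomials, and it vanishes at $1$. Hence \eqref{L} extends from $\Sigma$ to $M$. The claim is clear for $m=0$, and by induction
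\[
 \rho^n\norm{T_m\nu}_{\ell^1}\le\sum_{\mu,\beta}|c^\nu_{\mu,\beta}|\rho^{|\beta|}\cdot\rho^{|\mu|}\norm{T_{m-1}\mu}_{\ell^1}\le an\,(an)^{m-1}.\qedhere
\]
\end{proof}

\begin{thm}[Theorem B]
If \eqref{L} holds, then $\Gc$ is $C^0$-regular with a $\K$-analytic evolution map.
\end{thm}

\begin{proof}
Write $T_m\nu=\sum_{\sigma\in\Sigma^m}\theta^\nu_\sigma\,\sigma_1\otimes\dots\otimes\sigma_m$. For $\eta\in C([0,1],E)$ define linear maps $\Gamma_t\colon\cH\to B$ by the finite sums
\[
 \Gamma_t(\nu)=\ve(\nu)1_B+\sum_{m\ge1}\sum_{\sigma\in\Sigma^m}\theta^\nu_\sigma\int_{0\le t_1\le\dots\le t_m\le t}\eta(t_1)(\sigma_1)\cdots\eta(t_m)(\sigma_m)\,\di t_1\cdots\di t_m.
\]
The recursion for $T_m$ gives
\begin{equation}\label{eq:pointwise}
 \frac{\di}{\di t}\Gamma_t(\nu)=\sum_{\mu,\beta}c^\nu_{\mu,\beta}\,\Gamma_t(\mu)\,\eta(t)(\beta)=\bigl(\Gamma_t\star\widehat{\eta(t)}\bigr)(\nu),\qquad\Gamma_0=\chi_0.
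\end{equation}

\textbf{Step 1: $\Gamma_t$ is a character.}
Clearly $\Gamma_t(1)=1_B$. We prove $\Gamma_t(\nu\nu')=\Gamma_t(\nu)\Gamma_t(\nu')$ for $\nu,\nu'\in M$ by induction on $|\nu|+|\nu'|$. By \eqref{eq:leibniz} and \eqref{eq:pointwise},
\[
 \frac{\di}{\di t}\Gamma_t(\nu\nu')=\sum_{\mu,\beta}\Bigl(c^\nu_{\mu,\beta}\,\Gamma_t(\mu\nu')+c^{\nu'}_{\mu,\beta}\,\Gamma_t(\nu\mu)\Bigr)\eta(t)(\beta).
\]
The monomials on the right with nonzero coefficient have smaller degree than $\nu\nu'$. By induction and the commutativity of $B$, the right side is the derivative of $\Gamma_t(\nu)\Gamma_t(\nu')$. The two functions agree at $t=0$, hence for all $t$.\smallskip

\textbf{Step 2: $\Phi(\eta):=\Gamma_1|_\Sigma$ lies in $E$ and is analytic in $\eta$.}
Let $X=C([0,1],B)$ and define $\tilde\eta\colon\Sigma\to X$ by $\tilde\eta(\tau)(t)=\eta(t)(\tau)$. For every majorant $w$ we have $\norm{\tilde\eta}_w=\sup_t\norm{\eta(t)}_w<\infty$. By Lemmas \ref{lem:bounded} and \ref{lem:norms}, $\eta\mapsto\tilde\eta$ is a continuous linear map into $\Lim(\Sigma,X)$. The multilinear maps
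\[
 b_m\colon X^m\to B,\qquad b_m(x_1,\dots,x_m)=m!\int_{0\le t_1\le\dots\le t_m\le1}x_1(t_1)\cdots x_m(t_m)\,\di t_1\cdots\di t_m
\]
have norm at most $1$. We have $\Phi(\eta)=P(\tilde\eta)$, where
\[
 P(u)(\tau)=\sum_{m\ge1}\sum_{\sigma\in\Sigma^m}\frac{\theta^\tau_\sigma}{m!}\,b_m\bigl(u(\sigma_1),\dots,u(\sigma_m)\bigr).
\]
For $|\tau|=n$, Lemma \ref{lem:iter} bounds the absolute sum of the coefficients by $\rho^{-n}\sum_m(an)^m/m!\le(e^a/\rho)^n$. So $P$ is admissible, and Proposition \ref{prop:main} proves the claim.\smallskip

\textbf{Step 3: $\gamma(t):=\Gamma_t|_\Sigma$ solves \eqref{eq:ode} in $E$.}
Put $\eta_t(s)=t\,\eta(ts)$. Rescaling the integrals gives $\gamma(t)=\Phi(\eta_t)$. By uniform continuity, $t\mapsto\eta_t$ is continuous into $C([0,1],E)$. Hence $\gamma$ is a continuous curve in $E$, and by \eqref{eq:field} so is $\xi(t)=Z_{\eta(t)}(\gamma(t))$.

By Step 1 we have $\Gamma_t=\chi_{\gamma(t)}$. Thus \eqref{eq:field} and \eqref{eq:pointwise} give $\frac{\di}{\di t}\gamma(t)(\tau)=\xi(t)(\tau)$ for each $\tau\in\Sigma$. Integrating each coordinate, we obtain for every majorant $w$
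\[
 \Bigl\lVert\frac{\gamma(s)-\gamma(t)}{s-t}-\xi(t)\Bigr\rVert_w\le\sup_{|t'-t|\le|s-t|}\norm{\xi(t')-\xi(t)}_w\longrightarrow0\qquad(s\to t).
\]
So $\gamma$ is a $C^1$-solution of \eqref{eq:ode}, and the evolution map is $\Phi$.
\end{proof}

\section{Two examples of regular controlled character groups}

By \cite[Section 5]{DS}, both Hopf algebras below form control pairs with each of the growth families $k^n$, $k^nn!$, $k^n(n!)^k$ and $k^{n^2}$. We check condition \eqref{L}.

\begin{ex}[Rooted trees]
Write the Connes--Kreimer coproduct with the part containing the root in the left tensor factor. (The other convention gives the opposite group, which is isomorphic to this one by inversion.) A summand of $\Delta\tau$ has a single tree on the right exactly when it removes one vertex together with its descendants. There are $|\tau|$ such summands, so \eqref{L} holds with $a=\rho=1$. For $\omega_k(n)=k^n$ and $B=\K$ we recover the $C^0$-regularity of the tame Butcher group proved in \cite{DS}.
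\end{ex}

\begin{ex}[The Fa\`a di Bruno algebra]
Let $\cH=\K[x_1,x_2,\dots]$ with $|x_n|=n$, $x_0=1$ and
\[
 \Delta x_n=\sum_{j=0}^nx_j\otimes[z^{n-j}]\,(1+x_1z+x_2z^2+\cdots)^{j+1},
\]
where $[z^i]$ extracts the coefficient of $z^i$. Then $Dx_n=\sum_{j=0}^{n-1}(j+1)\,x_j\otimes x_{n-j}$. The sum of these coefficients is quadratic in $n$, so $\cH$ is not (RLB). However,
\[
 \sum_{j=0}^{n-1}(j+1)\,2^{-(n-j)}\le n,
\]
so \eqref{L} holds with $a=1$ and $\rho=\frac12$. Theorem B therefore applies to all four growth families and every $B$. In \cite[Section 5]{DS} regularity is obtained for the family $k^{n^2}$.
\end{ex}

\appendix
\section{Conventions for calculus in locally convex spaces}\label{app}

\begin{defn}
Let $F,F'$ be Hausdorff locally convex spaces over $\K$. For $P\colon F\to F'$ put $dP(f,h)=\lim_{z\to0}z^{-1}(P(f+zh)-P(f))$, with $z\in\K\setminus\{0\}$. Define $d^rP(f,h_1,\dots,h_r)$ by repeated differentiation in $f$. The map $P$ is $C^\infty_\K$ if it is continuous and all $d^rP\colon F^{r+1}\to F'$ exist and are continuous.

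A $C^\infty_\C$-map is called \emph{complex analytic}. A map between real spaces is \emph{real analytic} if it extends to a complex analytic map from a neighbourhood of $F$ in $F_\C$ to $F'_\C$. Continuous linear maps and composites of analytic maps are analytic, and analytic maps are smooth \cite{Gl}.
\end{defn}

\begin{rem}\label{rem:compl}
For a real Banach space $X$ put $p(x+iy)=\norm{x}+\norm{y}$ on $X_\C$, and give $X_\C$ the complex norm $\norm{z}=\sup_{|\lambda|=1}p(\lambda z)$. Then $p\le\norm{\cdot}\le2p$. If $b\colon X^m\to Y$ is multilinear of norm at most $1$, multiplying out gives $p(b_\C(z_1,\dots,z_m))\le p(z_1)\cdots p(z_m)$. Replacing $z_1$ by $\lambda z_1$ shows that $b_\C$ has norm at most $1$.
\end{rem}

\phantomsection
\end{document}
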